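\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Mat}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\VN}{\mathrm{VN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bnorm}[1]{\big\|#1\big\|}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries An elementary proof of the noncommutative Matsaev
inequality for real multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
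\maketitle

\begin{abstract}
Arhancet proved that Peller's noncommutative version of Matsaev's
inequality holds for real contractive Schur multipliers, for real
contractive Fourier multipliers of amenable discrete groups, and for
real unital completely positive Fourier multipliers of free groups. We
give a short proof of this theorem, with completely bounded estimates,
by means of finite matrices. It needs no dilation theorem, no crossed
product and no QWEP. The Schur case is obtained by testing the shift on
an explicit block diagonal matrix. The two Fourier cases are reduced to
it, one by F{\o}lner sets and the other by Hall's marriage theorem.
\end{abstract}

\section{Introduction}

Von Neumann's inequality says that, among Hilbert space contractions,
the shift maximizes the norm of every polynomial. Matsaev conjectured
that the shift of $\ell^p$ plays the same role for contractions of
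$L^p$-spaces. This is true for positive contractions (see \cite{CoW}),
but Drury \cite{Dru} showed that it fails in general when $p=4$.

Peller \cite{Pel} proposed a variant for the Schatten class $S^p$. Let
$\sigma\colon S^p\to S^p$ be the isometry given on matrix units by
$\sigma(e_{ij})=e_{i+1,j+1}$. For a complex polynomial $P$, put
$$
C_p(P)=\bnorm{P(\sigma)\ot\Id_{S^p}}_{S^p(S^p)\to S^p(S^p)},
$$
where $S^p(S^p)=S^p(\ell^2\ot_2\ell^2)$. In the generality of
\cite{Arh}, the problem reads as follows.

\begin{quest}
Let $T$ be a contraction on the space $L^p(M)$ of a semifinite von
Neumann algebra $M$. Is it true that
$\norm{P(T)}_{L^p(M)\to L^p(M)}\leq C_p(P)$ for every $P$?
\end{quest}

The main theorem of Arhancet's paper \cite[Theorem 1.4]{Arh} gives a
positive answer for three classes of multipliers. Our aim is a simpler
proof of that theorem, which we obtain in the following completely
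bounded form.

\begin{thm}\label{main}
Let $1\leq p<\infty$ and let $T$ be the operator induced on $L^p(M)$ by
one of the following maps:
\begin{enumerate}
\item a contractive Schur multiplier with real symbol on
$M=B(\ell^2_I)$, where $I$ is any set;
\item a contractive Fourier multiplier with real symbol on $M=\VN(G)$,
where $G$ is an amenable discrete group;
\item a unital completely positive Fourier multiplier with real symbol
on $M=\VN(\F_n)$, where $\F_n$ is the free group of rank
$1\leq n\leq\infty$.
\end{enumerate}
Then every complex polynomial $P$ satisfies
$$
\bnorm{P(T)}_{L^p(M)\to L^p(M)}\leq
\bnorm{P(T)}_{cb,L^p(M)\to L^p(M)}\leq C_p(P).
$$
\end{thm}

The proof in \cite{Arh} starts from Ricard's fermionic construction
\cite{Ric} and dilates unital completely positive multipliers to
automorphisms of an infinite tensor product or of a crossed product.
Part 1 then follows by a $2\times2$ matrix argument and an estimate for
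isometries inspired by Kitover. Part 2 also uses theorems of De
Canni\`ere and Haagerup \cite{DCH} and of Neuwirth and Ricard
\cite{NeR}. Part 3 is the deepest. There the crossed product is shown
to have the quotient weak expectation property (QWEP), by results of
Kirchberg \cite{Kir} and the theorem of Brown, Dykema and Jung
\cite{BDJ} on amalgamated free products. A tensor extension theorem
from a preprint of Junge \cite{Jun} then gives the inequality. The
dilation step is now well understood \cite{HaM,Duq,DLM}, and the
inequality has been extended to several variables \cite{Ray} and to
decomposable multipliers \cite[\S8.3]{ArK}. As far as we know, all the
existing proofs go through a dilation and, for free groups, through
QWEP.

We keep one algebraic ingredient of \cite{Ric,Arh}: a real inner
product of unit vectors is the trace of a product of two symmetries, so
its powers are traces of tensor powers. For part 1, we insert these
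tensor powers directly into the definition of $C_p(P)$. The main new
point is that \emph{part 3 follows from part 1}, by the same argument
as part 2. The usual transference from the Schur multiplier
$[t(gh^{-1})]$ to the Fourier multiplier with symbol $t$ is not
available, since it is false for nonabelian free groups \cite{GPPW}. We
use instead a Schur multiplier indexed by a finite subset of an
orthogonal group. Besides elementary functional analysis, the proof
relies only on Grothendieck's description of Schur multipliers,
F{\o}lner's criterion and Hall's marriage theorem.

Several classical ideas are reused, each with a full proof. The
averaging over a long interval in Theorem \ref{schur} is that of the
transference method \cite{CoW}; compare \cite[Theorem 2.2]{Arh}. The
moment argument in Lemma \ref{transfer} is the Szeg\H{o} type argument
of \cite{NeR}. Lemma \ref{marriage} is a variant of Maak's use of the
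marriage theorem in the construction of Haar measure (see
\cite[Chapter 1]{MiS}), and the passage to finite dimensions in
Proposition \ref{free} is a variant of a device of Choi \cite{Cho}. The
approximation given by that proposition is close to property FD of
Lubotzky and Shalom \cite{LuS}, and to the finite approximations of
actions in \cite{KeN,Pil}.

Section 2 contains notation and three facts about matrices. We prove
part 1 of Theorem \ref{main} in \S3, and parts 2 and 3 in \S4. A few
comments are collected in \S5.

\section{Preliminaries}

From now on we fix $1\leq p<\infty$ and a complex polynomial
$P(z)=\sum_{m=0}^d c_mz^m$.

We write $\Mat_q$ for the complex $q\times q$ matrices and $\Mat_I$ for
those indexed by a finite set $I$. Every such algebra carries its
\emph{normalized} trace $\tr$ and the norm
$\norm{x}_p=\tr(|x|^p)^{1/p}$. The operator norm is $\norm{x}$. The
Schur multiplier with symbol $A=[a_{ij}]$ is the map
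$M_A\colon[x_{ij}]\mapsto[a_{ij}x_{ij}]$.

If $G$ is a discrete group with unit $e$, the algebra $\VN(G)$ is
generated by the left translations $\lambda(g)$ of $\ell^2_G$, and its
trace is given by $\tau(\lambda(g))=\delta_{g,e}$. The Fourier
multiplier with symbol $t$ is the map
$M_t\colon\lambda(g)\mapsto t(g)\lambda(g)$.

The completely bounded norm of an operator $T$ on $L^p(M)$ is the
supremum over $q$ of the norms of $\Id_{\Mat_q}\ot T$ on
$L^p(\Mat_q\ot M)$. These norms are unchanged when the traces are
rescaled. We write $T$ again for $\Id_{\Mat_q}\ot T$. Finitely
supported matrices are dense in $S^p_I=L^p(B(\ell^2_I))$ and the span
of the $\lambda(g)$ is dense in $L^p(\VN(G))$, so it is enough to
estimate multipliers on such elements. See \cite{PiX} for background.

The first fact is all that we use about $C_p(P)$. If $N\geq d$ and
$y_0,\dots,y_N$ are square matrices of the same size, then
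\begin{equation}\label{test}
\sum_{k=d}^N\Big\|\sum_{m=0}^d c_my_{k-m}\Big\|_p^p
\leq C_p(P)^p\sum_{k=0}^N\norm{y_k}_p^p.
\end{equation}
To see this, apply $P(\sigma)\ot\Id_{S^p}$ to
$\diag(y_0,\dots,y_N,0,\dots)$. The result is block diagonal, and its
$k$th block is $\sum_m c_my_{k-m}$ for $d\leq k\leq N$.

Secondly, the partial trace
$\E=\Id\ot\tr\colon\Mat_q\ot\Mat_{q'}\to\Mat_q$ satisfies
\begin{equation}\label{partial}
\norm{\E(y)}_p=\norm{\E(y)\ot1}_p\leq\norm{y}_p,
\end{equation}
because $\E(y)\ot1$ is the average of $(1\ot w)y(1\ot w)^*$ over the
unitaries $w$ of $\Mat_{q'}$.

For the third fact, recall Grothendieck's description of Schur
multipliers \cite[Chapter 8]{Pau}: for a finite set $I$, the map $M_A$
is contractive on $B(\ell^2_I)$ if and only if
$a_{ij}=\langle h_i,k_j\rangle$ for some vectors $h_i,k_j$ in the unit
ball of a Hilbert space. It has the following well-known consequence
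(see \cite{Tsi,Ric}).

\begin{lemma}\label{clifford}
Let $I$ be finite and let $A\in\Mat_I$ be a real matrix such that $M_A$
is contractive on $B(\ell^2_I)$. Then there are an integer $D$ and
unitaries $u_i,v_j\in\Mat_D$ with $a_{ij}=\tr(u_iv_j)$ for all
$i,j\in I$.
\end{lemma}

\begin{proof}
Write $a_{ij}=\langle h_i,k_j\rangle$ as above. Replacing the inner
product by its real part, we may assume that the vectors lie in some
$\R^\nu$. After adding one new coordinate for the $h_i$ and another for
the $k_j$, we may also assume that they have norm $1$. Let $D=2^\nu$.
The matrices
$$
\gamma_l=\begin{bmatrix}1&0\\0&-1\end{bmatrix}^{\ot(l-1)}\ot
\begin{bmatrix}0&1\\1&0\end{bmatrix}\ot
\begin{bmatrix}1&0\\0&1\end{bmatrix}^{\ot(\nu-l)},
\qquad 1\leq l\leq\nu,
$$
are anticommuting selfadjoint unitaries of $\Mat_D$. Hence the
selfadjoint matrices $\omega(h)=\sum_l h(l)\gamma_l$, $h\in\R^\nu$,
satisfy $\omega(h)\omega(k)+\omega(k)\omega(h)=2\langle h,k\rangle1$.
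Take $u_i=\omega(h_i)$ and $v_j=\omega(k_j)$.
\end{proof}

\section{The case of Schur multipliers}

The next statement is part 1 of Theorem \ref{main}.

\begin{thm}\label{schur}
Let $A$ be a real matrix such that $M_A$ is contractive on
$B(\ell^2_I)$. Then
$$
\bnorm{P(M_A)}_{cb,S^p_I\to S^p_I}\leq C_p(P).
$$
\end{thm}

\begin{proof}
By density we may assume that $I$ is finite. Let $u_i,v_j\in\Mat_D$ be
given by Lemma \ref{clifford}. Fix $x=[x_{ij}]\in\Mat_I(\Mat_q)$ and an
integer $N\geq d$. For $0\leq k\leq N$, consider the matrix
$$
y_k=\Big[x_{ij}\ot1^{\ot k}\ot(u_iv_j)^{\ot(N-k)}\Big]_{i,j\in I}
\in\Mat_I\big(\Mat_q\ot\Mat_D^{\ot N}\big)
$$
and the block diagonal unitaries
$$
U_k=\diag\big(1\ot1^{\ot k}\ot u_i^{\ot(N-k)}\big)_{i\in I},\qquad
V_k=\diag\big(1\ot1^{\ot k}\ot v_j^{\ot(N-k)}\big)_{j\in I}.
$$
For $0\leq m\leq k$ we have
$$
U_k^*\,y_{k-m}V_k^*=
\Big[x_{ij}\ot1^{\ot(k-m)}\ot(u_iv_j)^{\ot m}\ot1^{\ot(N-k)}\Big]_{i,j\in I}.
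$$
The case $m=0$ shows that $\norm{y_k}_p=\norm{x}_p$. For general $m$,
the partial trace $\E$ over $\Mat_D^{\ot N}$ sends this matrix to
$[a_{ij}^mx_{ij}]=M_A^m(x)$. Thus, for $d\leq k\leq N$, inequality
\eqref{partial} gives
$$
\bnorm{P(M_A)x}_p
=\Big\|\E\Big(U_k^*\Big(\sum_{m=0}^dc_my_{k-m}\Big)V_k^*\Big)\Big\|_p
\leq\Big\|\sum_{m=0}^dc_my_{k-m}\Big\|_p.
$$
Now \eqref{test} yields
$$
(N-d+1)\bnorm{P(M_A)x}_p^p\leq(N+1)\,C_p(P)^p\norm{x}_p^p,
$$
and we let $N\to\infty$.
\end{proof}

\section{The case of Fourier multipliers}

By a \emph{partial permutation} we mean a matrix of zeros and ones with
at most one $1$ in each row and in each column. We shall replace the
translations $\lambda(g)$ by partial permutations on which some Schur
multiplier acts almost as multiplication by $t(g)$.

\begin{defi}\label{model}
Let $G$ be a discrete group. A \emph{matrix model} of a function
$t\colon G\to\R$ is a net of triples
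$(I_\alpha,A_\alpha,\lambda_\alpha)$ of the following kind. The set
$I_\alpha$ is finite and nonempty, $A_\alpha$ is a real matrix such
that $M_{A_\alpha}$ is contractive on $B(\ell^2_{I_\alpha})$, and
$\lambda_\alpha$ is a map from $G$ to the partial permutations of
$\Mat_{I_\alpha}$ with $\lambda_\alpha(g^{-1})=\lambda_\alpha(g)^*$.
Moreover,
\begin{enumerate}
\item[\rm(a)]
$\tr\big(\lambda_\alpha(g_1)\cdots\lambda_\alpha(g_l)\big)\to
\delta_{g_1\cdots g_l,e}$ for all $l\geq1$ and $g_1,\dots,g_l\in G$;
\item[\rm(b)]
$\max\big\{|(A_\alpha)_{ij}-t(g)|:\lambda_\alpha(g)_{ij}=1\big\}\to0$
for all $g\in G$, where $\max\emptyset=0$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{transfer}
If $t\colon G\to\R$ has a matrix model, then
$$
\bnorm{P(M_t)}_{cb,L^p(\VN(G))\to L^p(\VN(G))}\leq C_p(P).
$$
\end{lemma}

\begin{proof}
For a finite sum $x=\sum_g x_g\ot\lambda(g)$ with $x_g\in\Mat_q$, put
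$\Lambda_\alpha(x)=\sum_gx_g\ot\lambda_\alpha(g)$. Both $x$ and
$\Lambda_\alpha(x)$ have operator norm at most $R=\sum_g\norm{x_g}$.
Expanding the powers and using (a), we get
$$
\tr\big((\Lambda_\alpha(x)^*\Lambda_\alpha(x))^l\big)\to
(\tr\ot\tau)\big((x^*x)^l\big),\qquad l\geq0.
$$
Since $s\mapsto s^{p/2}$ is a uniform limit of polynomials on
$[0,R^2]$, it follows that
\begin{equation}\label{szego}
\norm{\Lambda_\alpha(x)}_p\to\norm{x}_p.
\end{equation}
The matrix
$P(M_{A_\alpha})\lambda_\alpha(g)-P(t(g))\lambda_\alpha(g)$ has at most
one nonzero entry in each row and in each column. Its operator norm is
therefore the largest modulus of its entries, which tends to $0$ by
(b). Hence
$$
\bnorm{P(M_{A_\alpha})\Lambda_\alpha(x)
-\Lambda_\alpha\big(P(M_t)x\big)}_p\to0.
$$
Applying \eqref{szego} to $P(M_t)x$, then Theorem \ref{schur}, then
\eqref{szego} to $x$, we obtain
\[
\bnorm{P(M_t)x}_p
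=\lim_\alpha\bnorm{P(M_{A_\alpha})\Lambda_\alpha(x)}_p
\leq C_p(P)\lim_\alpha\norm{\Lambda_\alpha(x)}_p
=C_p(P)\norm{x}_p.\qedhere
\]
\end{proof}

It remains to construct the models. We start with amenable groups.

\begin{prop}\label{amenable}
Let $G$ be an amenable discrete group and let $t\colon G\to\R$ be such
that $M_t$ is contractive on $\VN(G)$. Then $t$ has a matrix model.
\end{prop}

\begin{proof}
By F{\o}lner's criterion, there is a net of nonempty finite sets
$I_\alpha\subset G$ with $|gI_\alpha\cap I_\alpha|/|I_\alpha|\to1$ for
every $g\in G$. Let $\lambda_\alpha(g)$ be the compression of
$\lambda(g)$ to $\ell^2_{I_\alpha}$, and let
$A_\alpha=[t(ij^{-1})]_{i,j\in I_\alpha}$. Since
$\lambda_\alpha(g)_{ij}=1$ means that $ij^{-1}=g$, the maximum in (b)
is $0$. The trace in (a) vanishes if $g_1\cdots g_l\neq e$. Otherwise
it is the proportion of those $j\in I_\alpha$ for which
$g_k\cdots g_lj\in I_\alpha$ for all $1\leq k\leq l$, and this tends to
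$1$.

We check that the Schur multipliers are contractive. The unit vectors
$\chi_\alpha=|I_\alpha|^{-1/2}1_{I_\alpha}$ satisfy
$\langle\lambda(g)\chi_\alpha,\chi_\alpha\rangle\to1$. So every finite
sum $x=\sum_gx_g\lambda(g)$ with scalar coefficients satisfies
\begin{equation}\label{functional}
\Big|\sum_gx_gt(g)\Big|
=\lim_\alpha\big|\langle M_t(x)\chi_\alpha,\chi_\alpha\rangle\big|
\leq\norm{x}.
\end{equation}
Now fix $\alpha$, a matrix $B=[b_{ij}]\in\Mat_{I_\alpha}$ and unit
vectors $\xi,\eta\in\ell^2_{I_\alpha}$. The element
$x=\sum_{i,j}\overline{\eta_i}\,b_{ij}\xi_j\lambda(ij^{-1})$ is the
product of the row $[\overline{\eta_i}\lambda(i)]_i$, the matrix
$B\ot1$ and the column $[\xi_j\lambda(j)^*]_j$. The row and the column
have norm $1$, so $\norm{x}\leq\norm{B}$. Then \eqref{functional} gives
$|\langle M_{A_\alpha}(B)\xi,\eta\rangle|\leq\norm{B}$.
\end{proof}

For free groups, the F{\o}lner sets are replaced by the sets of the
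next lemma. Recall Hall's marriage theorem \cite{Hal}: a finite family
$(N_i)_{i\in I}$ of finite sets has pairwise distinct representatives
as soon as $|\bigcup_{i\in J}N_i|\geq|J|$ for every $J\subset I$.

\begin{lemma}\label{marriage}
Let $K$ be a nonempty compact metric space and let $\varepsilon>0$.
There is a nonempty finite set $I\subset K$ such that, for every
isometry $\theta$ of $K$, some permutation $\theta'$ of $I$ satisfies
$\operatorname{dist}(\theta'(i),\theta(i))<\varepsilon$ for all
$i\in I$.
\end{lemma}

\begin{proof}
Call a subset of $K$ separated if its points are at mutual distance at
least $\varepsilon$. By compactness, there is a separated set $I$ of
largest cardinality, and it is finite. Let $N_i$ be the set of points
of $I$ at distance less than $\varepsilon$ from $\theta(i)$. Let
$J\subset I$ and $J'=\bigcup_{i\in J}N_i$. The sets $\theta(J)$ and
$I\setminus J'$ are disjoint and their union is separated. Hence
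$|J|+|I|-|J'|\leq|I|$, and Hall's theorem applies.
\end{proof}

\begin{prop}\label{free}
Let $1\leq n\leq\infty$ and let $t\colon\F_n\to\R$ be such that $M_t$
is unital and completely positive on $\VN(\F_n)$. Then $t$ has a matrix
model.
\end{prop}

\begin{proof}
The function $t$ is real and positive definite, with $t(e)=1$. The GNS
construction over $\R$ gives an orthogonal representation $\pi$ of
$\F_n$ on a real Hilbert space and a unit vector $\xi$ with
$t(g)=\langle\pi(g)\xi,\xi\rangle$. Adding to $\pi$ the real regular
representation, we may assume that there is also a unit vector $\zeta$
with $\pi(g)\zeta\perp\zeta$ for all $g\neq e$.

For $r\geq1$, let $W_r$ be the set of words of length at most $r$ in
the first $\min(r,n)$ generators and their inverses. These finite sets
increase to $\F_n$. We construct one triple $(I_r,A_r,\lambda_r)$ for
each $r$.

First we pass to finite dimensions. Let $H$ be the span of the vectors
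$\pi(g)\xi$ and $\pi(g)\zeta$ for $g\in W_r$. For each generator $s$,
the restriction of $\pi(s)$ to $H\cap\pi(s)^{-1}H$ is an isometry
between two subspaces of $H$. It extends to an element $\rho(s)$ of the
orthogonal group $O(H)$. As $\F_n$ is free, this defines a homomorphism
$\rho\colon\F_n\to O(H)$. We have $\rho(s^{\pm1})h=\pi(s^{\pm1})h$
whenever both $h$ and $\pi(s^{\pm1})h$ lie in $H$. By induction on the
length of $g$,
\begin{equation}\label{rho}
\rho(g)\xi=\pi(g)\xi\quad\text{and}\quad\rho(g)\zeta=\pi(g)\zeta,
\qquad g\in W_r.
\end{equation}

Next we pass to a finite set. Apply Lemma \ref{marriage} to $O(H)$,
with the operator norm and $\varepsilon=r^{-2}$, and call $I_r$ the
resulting set. For each generator $s$, left multiplication by $\rho(s)$
is an isometry of $O(H)$. So there is a permutation $u\mapsto s\cdot u$
of $I_r$ with $\norm{s\cdot u-\rho(s)u}\leq r^{-2}$ for all $u\in I_r$.
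By freeness again, these permutations define an action of $\F_n$ on
$I_r$. Substituting $s^{-1}\cdot u$ for $u$ gives the same estimate for
$s^{-1}$. The errors add along a word, and therefore
\begin{equation}\label{close}
\bnorm{(g\cdot u)u^{-1}-\rho(g)}=\bnorm{g\cdot u-\rho(g)u}\leq\frac1r,
\qquad g\in W_r,\ u\in I_r.
\end{equation}

Finally, put
$$
\lambda_r(g)=\sum_{u\in I_r}e_{g\cdot u,u}\qquad\text{and}\qquad
A_r=\big[\langle v^{-1}\xi,u^{-1}\xi\rangle\big]_{v,u\in I_r}.
$$
As $A_r$ is a real Gram matrix of unit vectors, $M_{A_r}$ is
contractive. Let $g\in W_r$ and $u\in I_r$. By \eqref{rho} and
\eqref{close},
$$
\big|(A_r)_{g\cdot u,u}-t(g)\big|
=\big|\big\langle\big((g\cdot u)u^{-1}-\rho(g)\big)\xi,\xi\big\rangle\big|
\leq\frac1r,
$$
which gives (b). If moreover $g\neq e$, then
$\norm{1-\rho(g)}\geq\norm{\zeta-\pi(g)\zeta}=\sqrt2$ by \eqref{rho},
so $g\cdot u\neq u$ by \eqref{close}. Thus
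$\tr\lambda_r(g)=\delta_{g,e}$ for $g\in W_r$. Since $\lambda_r$ is a
representation, this gives (a).
\end{proof}

Lemma \ref{transfer} with Propositions \ref{amenable} and \ref{free}
gives parts 2 and 3 of Theorem \ref{main}, which is now proved.

\section{Final remarks}

Positivity is not essential in part 3. Suppose that
$t(g)=\langle\pi(g)\xi,\eta\rangle$ for an orthogonal representation
$\pi$ of $\F_n$ and unit vectors $\xi,\eta$. In the proof of
Proposition \ref{free}, adjoin $\eta$ to $H$ and take
$A_r=[\langle v^{-1}\eta,u^{-1}\xi\rangle]$. The same estimates show
that $t$ has a matrix model. So the conclusion of Theorem \ref{main}
holds for $M_t$; compare \cite[\S8.3]{ArK}.

In Theorem \ref{schur}, the hypothesis on $A$ enters only through Lemma
\ref{clifford}. The proof therefore covers every complex matrix whose
finite submatrices have the form $[\tr(u_iv_j)]$ with $u_i,v_j$ unitary
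matrices. Not all contractive Schur multipliers are of this kind
\cite{HaM}, and the argument says nothing about the others.

The dilation theorems \cite[Theorems 1.5 and 1.6]{Arh} are bypassed
here and not reproved. The comparison of the commutative and
noncommutative shifts in \cite[Theorem 1.7]{Arh} is a separate result,
which we neither use nor reprove.

\end{document}
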